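\documentstyle[12pt]{article}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\rre}{{\rm Re}\,}
\newcommand{\iim}{{\rm Im}\,}

\begin{document}

\begin{center}
{\Large\bf Stronger positivity bounds for the transverse asymmetry in
Deep Inelastic Scattering from azimuthal distributions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Soffer--Teryaev bound on the inclusive nucleon asymmetry $A_2$ is
strengthened to $A_2^2+C^2\leq R(1+A_1)/2$, where $C$ is a $\cos\phi$ moment
of the produced hadrons. The reason is that $A_2$ and $C$ are two orthogonal
projections of the same amplitude. We find the exact range of $A_2$ that
positivity, parity and time reversal allow for given one-hadron distributions
on unpolarized and longitudinally polarized nucleons. We also obtain an optimal
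two-sided bound, and optimal bounds whose azimuthal input is entirely
unpolarized. The inequalities hold at any $x$ and $Q^2$ and do not rely on the
parton model.
\end{abstract}

Positivity restricts a spin observable in terms of others that are better
known. In polarized Deep Inelastic Scattering (DIS) the classic example is the
limit on the transverse asymmetry $A_2$ that goes back to Christ and Lee
\cite{CL} and to Doncel and de Rafael \cite{DDR},
\be
\label{DDR}
|A_2|\leq\sqrt R~,
\ee
with $R=\sigma_L/\sigma_T$. Soffer and Teryaev \cite{ST1} observed that only
the transverse photon--nucleon state of total helicity 1/2 can interfere with
the longitudinal one. This brings in the longitudinal asymmetry $A_1$ and gives
\be
\label{ST}
|A_2|\leq B~,\qquad B\equiv\sqrt{R(1+A_1)/2}~.
\ee
They later applied it to each quark flavor \cite{ST2}, and it is the bound
quoted in the reviews \cite{AERST,DBT}. Recent work has extended the related
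bounds on parton distributions to targets of higher spin \cite{FDKX}.

As we confirm below, Eq.~(\ref{ST}) cannot be improved if $R$ and $A_1$ are the
only input. The events that determine them, however, also carry azimuthal
information. Let $C$ and $S$ be the $\cos\phi$ and $\sin\phi$ moments of the
produced hadrons defined in Eq.~(\ref{mom}). Neither involves the transverse
polarization of the nucleon. We will show that
\be
\label{new1}
|A_2|\leq\sqrt{R(1+A_1)/2-C^2}~,
\ee
which is strictly stronger than Eq.~(\ref{ST}) for any $C\neq0$. The optimal
form of this bound is
\be
\label{new2}
|A_2|\leq B\,\sqrt{1-\frac{C^2}{B^2-S^2}}~,
\ee
where the fraction is read as zero if $C=0$. We first give a short physical
derivation of Eq.~(\ref{new1}). We then prove Eq.~(\ref{new2}), solve the same
problem for differential data, and derive bounds for other sets of observables.
We end with their expected size and their relation to earlier inequalities.

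We work at fixed $x$ and $Q^2$ in the one-photon approximation. In each final
state $X$, give every hadron $h$ a weight $w_h\geq0$, with $\sum_h w_h=1$. The
weights must be invariant under rotations about the photon axis and under
reflections in planes containing it. One may take the energy fraction
$w_h=E_h/(\nu+M)$ in the nucleon rest frame, or put the whole weight on the
most energetic hadron. A jet may be used in place of a hadron.

Let ${\cal A}^i_m$ be the amplitude for producing $X$ from a nucleon of helicity
$i=\pm1/2$ and a photon of helicity $m=0,\pm1$. It is taken in the frame whose
$xz$ plane contains $h$, with the phase conventions of \cite{DS}. We define
\be
\label{def}
\sigma^{ij}_{mn}=\frac{1}{\sigma_T}\sum_X\sum_h w_h\,
({\cal A}^i_m)^*{\cal A}^j_n~,
\ee
where $\sum_X$ includes the phase space and flux factors. This $6\times6$ matrix
is Hermitian and positive semidefinite. Reflection in the $xz$ plane gives
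(Eq.~(28) of \cite{DS})
\be
\label{par}
\sigma^{-i\,-j}_{-m\,-n}=(-1)^{m-n-i+j}\,\sigma^{ij}_{mn}~.
\ee

The entries with $i-m=j-n$ do not change under rotations about the photon axis.
Since the weights add up to one, these entries are the inclusive quantities
\be
\label{incl}
\sigma^{++}_{++}=1+A_1~,\quad \sigma^{++}_{--}=1-A_1~,\quad
\sigma^{++}_{00}=\sigma^{--}_{00}=R~,\quad
\sigma^{+-}_{+0}=\sqrt2\,A_2~.
\ee
Here $A_2=\gamma(g_1+g_2)/F_1$ with $\gamma=2Mx/Q$, and the last entry is real
by time reversal invariance \cite{CL}. The other entries describe azimuthal
modulations. We need
\ba
\label{mom}
&&\sigma^{++}_{+0}=-\sqrt2\,(C+iS)~,\qquad
\rre(\sigma^{++}_{+0}+\sigma^{--}_{+0})=-\sqrt2\,U~,\nonumber\\
&&\rre\sigma^{++}_{+-}=-D~,\qquad \rre\sigma^{+-}_{++}=W~.
\ea
For the energy weight these are moments of the standard semi-inclusive
structure functions. Writing
$[F]=(2xF_1)^{-1}\sum_h\int dz\,z\int d^2P_{h\perp}\,F$, and comparing
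Eq.~(29) of \cite{DS} with Eqs.~(2.7) and (2.18)--(2.22) of \cite{BDG}, one has
\ba
\label{SF}
&&C=\frac12\,[F_{UU}^{\cos\phi}+F_{LL}^{\cos\phi}]~,\qquad
S=\frac12\,[F_{LU}^{\sin\phi}+F_{UL}^{\sin\phi}]~,\nonumber\\
&&U=[F_{UU}^{\cos\phi}]~,\qquad D=[F_{UU}^{\cos2\phi}]~,\qquad
W=[F_{LT}^{\cos(\phi-\phi_S)}]~.
\ea
Full acceptance is not required. For hadrons that are not analyzed, one averages
Eq.~(\ref{def}) over the orientation of the $xz$ plane. This preserves
positivity and Eqs.~(\ref{par}) and (\ref{incl}), and removes those hadrons from
the sums in Eq.~(\ref{SF}).

We call a matrix {\it admissible} if it is positive semidefinite, obeys
Eq.~(\ref{par}) and has $\sigma^{+-}_{+0}$ real. We call a bound {\it optimal} if
every value of $A_2$ that it allows occurs for an admissible matrix with the
given input.

The origin of the improvement is simple. The transverse amplitude
${\cal A}^+_+$ interferes with two longitudinal amplitudes. The one with the
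nucleon helicity reversed produces $A_2$, and the one with the same helicity
produces $C$. These two longitudinal amplitudes are mirror images of each
other, and for spin 1/2 the square of a reflection is $-1$. Accordingly,
Eq.~(\ref{par}) and hermiticity give
$(\sigma^{+-}_{00})^*=\sigma^{-+}_{00}=-\sigma^{+-}_{00}$, so their overlap has
no real part. The transverse amplitude therefore cannot be aligned with both at
once. Explicitly, for real $\alpha$ and $\beta$,
\ba
\label{CS}
0&\leq&\frac1{\sigma_T}\sum_X\sum_h w_h\,
|{\cal A}^+_+-\alpha{\cal A}^+_0-\beta{\cal A}^-_0|^2\nonumber\\
&=&1+A_1+R(\alpha^2+\beta^2)+2\sqrt2\,(\alpha C-\beta A_2)~.
\ea
Minimizing over $\alpha$ and $\beta$ gives Eq.~(\ref{new1}). The argument of
\cite{ST1} is the special case $\alpha=0$.

To obtain the optimal bound, introduce the $3\times3$ matrices
\be
G_{mn}=\sigma^{++}_{mn}~,\qquad K_{mn}=(-1)^n\sigma^{+-}_{m,-n}~.
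\ee
The nine real parameters of $G$ correspond to the nine structure functions of
an unpolarized or longitudinally polarized nucleon. The matrix $K$ describes
transverse polarization. In the basis $|+,m\rangle$, $(-1)^m|-,-m\rangle$,
Eq.~(\ref{par}) gives
\be
\sigma=\left(\begin{array}{rr}G&K\\-K&G\end{array}\right),\qquad
K^\dagger=-K~.
\ee
The vectors of the form $(v,\pm iv)$ span two orthogonal invariant subspaces,
so positivity is equivalent to
\be
\label{H}
H_\pm\equiv G\pm iK\geq0~.
\ee

We now eliminate all entries of $K$ but one. Write $K_{+0}=\sqrt2\,t$, and let
$t$ be complex for later use. We claim that, for a given $G\geq0$, a matrix $K$
satisfying Eq.~(\ref{H}) exists {\it if and only if}
\be
\label{ell}
|t-f|+|t+f|\leq2B~,\qquad f\equiv S-iC~.
\ee
Put $z_\pm=(H_\pm)_{+0}=-\sqrt2\,(C+iS\mp it)$. Then
$|z_\pm|=\sqrt2\,|t\mp f|$, and $G_{++}G_{00}=2B^2$, so Eq.~(\ref{ell}) reads
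$|z_+|+|z_-|\leq2\sqrt{G_{++}G_{00}}$.

For necessity, use the $2\times2$ minors of $H_\pm$ and then the
Cauchy--Schwarz inequality, together with $H_++H_-=2G$:
\be
|z_+|+|z_-|\leq\sum_{s=\pm}\sqrt{(H_s)_{++}(H_s)_{00}}
\leq2\sqrt{G_{++}G_{00}}~.
\ee

For sufficiency, Eq.~(\ref{ell}) lets us choose $p_\pm\geq0$ with $p_++p_-=1$
and $|z_\pm|\leq2p_\pm\sqrt{G_{++}G_{00}}$. The matrices
\be
N_\pm=\left(\begin{array}{cc}2p_\pm G_{++}&z_\pm\\
z_\pm^*&2p_\pm G_{00}\end{array}\right)
\ee
are then positive semidefinite, and their average is the $(+,0)$ block of $G$.
Write $G$ as the Gram matrix of three vectors $e_+,e_0,e_-$, and decompose
$e_-=\xi e_++\zeta e_0+r$ with $r$ orthogonal to $e_+$ and $e_0$. With the
indices ordered as $(+,0,-)$, set
\be
H_\pm=L^\dagger N_\pm L+{\rm diag}(0,0,|r|^2)~,\qquad
L=\left(\begin{array}{ccc}1&0&\xi\\0&1&\zeta\end{array}\right).
\ee
Both matrices are positive semidefinite and their average is $G$. The matrix
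$K=(H_+-H_-)/2i$ is anti-Hermitian and has $K_{+0}=\sqrt2\,t$. This proves the
claim.

Time reversal now sets $t=A_2$. Equation~(\ref{ell}) then says that the point
$(S,C)$ lies in the filled ellipse with foci $(\pm A_2,0)$ and semi-axes $B$ and
$\sqrt{B^2-A_2^2}$. Thus
\be
\frac{S^2}{B^2}+\frac{C^2}{B^2-A_2^2}\leq1~,
\ee
where for $|A_2|=B$ the ellipse becomes the segment $C=0$, $|S|\leq B$. This is
Eq.~(\ref{new2}). By the sufficiency part, it is optimal even when all of $G$ is
known. Taking $G$ diagonal shows that Eq.~(\ref{ST}) is optimal when only $R$
and $A_1$ are known.

The azimuthal moments may change sign from one kinematic region to another, so
information is lost by integrating them. Divide the sum in Eq.~(\ref{def}) into
finitely many cells $k$ that respect the reflection symmetry, for instance by
hadron type, $z$ and $P_{h\perp}$. Each cell has its own matrices $G^k$ and
$K^k$, still normalized to the inclusive $\sigma_T$, and they obey
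Eq.~(\ref{H}). Define $C_k$, $S_k$, $f_k$ and $t_k$ as before, and
$B_k=\sqrt{G^k_{++}G^k_{00}/2}$. Time reversal constrains only the sum,
$\sum_kt_k=A_2$. For given matrices $G^k$ the optimal bound is
\be
\label{cells}
|A_2|\leq\inf_{\lambda\ {\rm real}}\ \sum_k
\sqrt{(1+\lambda^2)B_k^2-(C_k+\lambda S_k)^2}~.
\ee

To prove this, note that by Eq.~(\ref{ell}) each $t_k$ ranges independently over
a filled ellipse $E_k$, with foci $\pm f_k$ and major semi-axis $B_k$. Rotating
to its principal axes, one finds for any complex $n$
\be
\max_{t\in E_k}\rre(n^*t)=\sqrt{|n|^2B_k^2-(\iim n^*f_k)^2}~.
\ee
Take $n=1+i\lambda$ and sum over $k$. Since $\rre(n^*A_2)=A_2$ and the ellipses
are symmetric about the origin, Eq.~(\ref{cells}) follows.

Conversely, the set $E$ of all sums $\sum_kt_k$ is compact, convex and symmetric
about the origin. If a real $t_0>0$ lies outside $E$, there is an $n$ with
$\max_{t\in E}\rre(n^*t)<t_0\,\rre n$. Because $0\in E$, we have $\rre n>0$ and
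may rescale $n$ to $1+i\lambda$. Then $t_0$ exceeds the right-hand side of
Eq.~(\ref{cells}). Hence every value allowed by Eq.~(\ref{cells}) lies in $E$,
which proves optimality.

A useful consequence requires no separation of $\sigma_L$ and $\sigma_T$ in the
individual cells. At $\lambda=0$, Eq.~(\ref{cells}) gives
$|A_2|\leq\sum_k\sqrt{B_k^2-C_k^2}$. The plane vectors
$(\sqrt{B_k^2-C_k^2},|C_k|)$ have lengths $B_k$, and $\sum_kB_k\leq B$ by the
Cauchy--Schwarz inequality. The triangle inequality therefore gives
\be
\label{abs}
A_2^2+\Big(\sum_k|C_k|\Big)^2\leq\frac{R(1+A_1)}2~.
\ee
Any subset of the cells may be used in this sum. In particular, Eq.~(\ref{ST})
can be saturated only if $F_{LL}^{\cos\phi}=-F_{UU}^{\cos\phi}$ for every hadron
type and at all $z$ and $P_{h\perp}$.

We turn to the moments $U$, $D$ and $W$, and assume $B>0$ and $D>-1$ to avoid
degenerate cases. Entrywise complex conjugation preserves positivity, so
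\be
\Gamma\equiv\frac12(H_++H_-^*)=\rre G+i\,\rre K\geq0~.
\ee
Write $\Gamma$ as the Gram matrix of vectors $a,l,b$, for the indices $+,0,-$,
with the scalar product antilinear in its first argument. From
Eqs.~(\ref{par})--(\ref{mom}),
\ba
&&|a|^2=1+A_1~,\quad|b|^2=1-A_1~,\quad|l|^2=R~,\quad
\langle a,b\rangle=-D-iW~,\nonumber\\
&&\langle a,l\rangle=\sqrt2\,(-C+iA_2)~,\qquad
\rre\langle b-a,l\rangle=\sqrt2\,U~.
\ea
In particular $W^2\leq1-A_1^2-D^2$. Conversely, any three vectors with
$|a|^2+|b|^2=2$ define an admissible matrix, through $G=\rre\Gamma$ and
$K=\iim\Gamma$.

Let $u=(b-a)/\sqrt2$, $v=(b+a)/\sqrt2$ and $c=ia/\sqrt2$. In terms of the real
scalar product $p\cdot q=\rre\langle p,q\rangle$,
\ba
&&u\cdot u=1+D~,\qquad v\cdot v=1-D~,\qquad c\cdot c=(1+A_1)/2~,\nonumber\\
&&u\cdot l=U~,\qquad c\cdot u=-W/2~,\qquad c\cdot l=A_2~.
\ea
The Cauchy--Schwarz inequality for the components of $c$ and $l$ orthogonal to
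$u$ gives the two-sided bound
\be
\label{two}
\left(A_2+\frac{UW}{2(1+D)}\right)^2\leq
\left(R-\frac{U^2}{1+D}\right)
\left(\frac{1+A_1}2-\frac{W^2}{4(1+D)}\right).
\ee
It is optimal for given $R$, $A_1$, $U$, $D$ and $W$. Indeed, once $a$ and $b$
are chosen, the component of $l$ orthogonal to $u$ can be given any angle with
that of $c$, by adding a dimension if necessary. The allowed interval is
centered at $-UW/[2(1+D)]$, so it can exclude $A_2=0$ and fix the sign of $A_2$.

If $W$ is not known, it can be eliminated. Define angles in $[0,\pi/2]$ by
\be
\cos\psi=\frac{|U|}{\sqrt{R(1+D)}}~,\qquad
\cos\theta=\frac{|W|}{\sqrt{2(1+A_1)(1+D)}}~.
\ee
The largest $|A_2|$ allowed by Eq.~(\ref{two}) is $B\cos(\theta-\psi)$. The
condition $W^2\leq1-A_1^2-D^2$ means that $\theta$ can take any value in
$[\theta_0,\pi/2]$, where
$\sin\theta_0=|1+A_1+D|/\sqrt{2(1+A_1)(1+D)}$. If $\psi\geq\theta_0$, the
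maximum over $\theta$ is $B$, and Eq.~(\ref{ST}) is not improved. If
$\psi<\theta_0$, that is if
\be
\label{thr}
2(1+A_1)\,U^2>R\,(1-A_1^2-D^2)~,
\ee
the maximum is $B\cos(\theta_0-\psi)<B$. Explicitly,
\be
\label{unp1}
|A_2|\leq\frac{|U|\sqrt{1-A_1^2-D^2}+|1+A_1+D|\sqrt{R(1+D)-U^2}}{2(1+D)}~.
\ee
Apart from the inclusive $A_1$, this bound uses only unpolarized data. The
threshold (\ref{thr}) is easiest to pass when $A_1$ is close to one.

One can also do without $A_1$. Since $c=i(v-u)/2$, we have
$2A_2=(iv)\cdot l-(iu)\cdot l$. The vectors $u$ and $iu$ have equal length and
are orthogonal in the real product, so $((iu)\cdot l)^2+U^2\leq R(1+D)$. Hence
\be
\label{unp2}
|A_2|\leq\frac12\left(\sqrt{R(1-D)}+\sqrt{R(1+D)-U^2}\right).
\ee
Equality is reached with $l$ in the real span of $u$ and $iu$, with
$(iu)\cdot l\leq0$, and with $iv$ parallel to $l$. This purely unpolarized bound
is strictly stronger than Eq.~(\ref{DDR}) unless $U=D=0$.

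Both Eq.~(\ref{unp1}) and Eq.~(\ref{unp2}) are optimal for their input. They are
attained, the opposite sign of $A_2$ is obtained by $K\to-K$, and intermediate
values follow by convexity. Since only positivity and the discrete symmetries
were used, all our bounds also hold for the fictitious photon of \cite{ST2}
that couples to a single flavor.

The size of the improvement can be illustrated in the parton model with
intrinsic transverse momentum. This is an estimate only, and none of the proofs
depends on it. Let the struck quark define the $xz$ plane, put $\kappa=2k_T/Q$,
and take the quark polarization $A_1$ to be independent of $k_T$. At fixed $k_T$
and to lowest order in $\kappa$ one has \cite{Cahn,AEKP}
\be
R=\kappa^2~,\quad U=-\kappa~,\quad C=-\kappa(1+A_1)/2~,\quad S=0~,\quad
D=O(\kappa^2)~.
\ee
With narrow cells in $k_T$, Eq.~(\ref{cells}) becomes
\be
\label{pm}
|A_2|\leq B\,\sqrt{\frac{\langle k_T\rangle^2}{\langle k_T^2\rangle}\,
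\frac{1-A_1}2}~.
\ee
For a Gaussian distribution $\langle k_T\rangle^2/\langle k_T^2\rangle=\pi/4$.
The limit is then $0.63\,B$ at $A_1=0$ and $0.44\,B$ at $A_1=1/2$, where
Eq.~(\ref{ST}) allows $B$.

In the same model $R=U^2$ at fixed $k_T$, so Eq.~(\ref{two}), applied to one
cell, collapses to $A_2=-UW/2$. With $W=k_Tg_{1T}/(Mf_1)$ this is
$xg_T=k_T^2g_{1T}/(2M^2)$, the relation of Wandzura--Wilczek type that holds when
quark masses and quark--gluon correlations are neglected \cite{MT}.
Equation~(\ref{two}) is thus an exact limit on the deviation from this relation,
written in terms of observables. Within the model, Eq.~(\ref{pm}) also follows
from that relation and the known positivity bounds on $g_{1T}$ \cite{BBHM}.

For single hadrons the gain should be smaller than in Eq.~(\ref{pm}), because
fragmentation dilutes the azimuthal moments and gluon radiation adds to $R$.
When $|C|\ll B$, Eq.~(\ref{new1}) lowers the bound only by the fraction
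$C^2/(2B^2)$. We have not made a comparison with data. In such a comparison the
nucleon polarization must be referred to the photon axis, as explained in
\cite{DS}.

Finally, let us separate what is new from what was known. Positivity of the
semi-inclusive matrix was used to bound $\sigma_L$ for an unpolarized target in
\cite{ANDL}. For polarized targets it was studied by Dmitra\v{s}inovi\'c
\cite{D} and, closest to the present work, by Diehl and Sapeta in Sect.~7 of
\cite{DS}. The reduction to blocks by parity and the $2\times2$ determinant
conditions are found in those papers, and the energy sum rules that link
semi-inclusive and inclusive quantities are in \cite{BDG}. The determinant
conditions for the interference terms contain the transverse single-spin terms
$\iim\sigma^{+-}_{++}$ and $\iim\sigma^{+-}_{00}$, the second of which requires a
Rosenbluth separation on a transversely polarized target. The step taken here
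is to eliminate these and the other unknown entries exactly, while imposing time
reversal on the inclusive sum. We have not found the resulting bounds on $A_2$,
or their optimality, in the literature.

To conclude, any nonzero moment $C_k$ lowers the Soffer--Teryaev limit on $A_2$.
Equations~(\ref{new2}) and (\ref{cells}) give the exact range that positivity,
parity and time reversal leave for $A_2$, given the one-hadron distributions on
unpolarized and longitudinally polarized nucleons.

\end{document}
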